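# Exact solution of the mean field fiber bundle model under heterogeneous loading

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fiber bundle model with heterogeneous loading, introduced by Roy and Goswami, is solved in the mean field limit for general distributions of thresholds and amplification factors. The whole loading history is shown to converge to the unique solution of a reflection problem, and this yields a sharp condition for brittle failure. For $k$ loading levels and uniform thresholds, the proposed critical disorder is proved and the proposed unbroken fraction at failure is corrected. The strength at full disorder is found in closed form. The brittle to quasi-brittle transition is not universal: heterogeneous loading can make it discontinuous, with a different critical point and a narrower finite size window. In the continuous limit of the loading there is no brittle phase at any fixed disorder. For uniform distributions, abrupt failure then survives only up to a disorder of the order of the inverse system size.

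## 1 Introduction

A disordered solid may break at its first local rupture, or it may accumulate damage before it fails. The fiber bundle model [1,2,3] is the simplest setting in which the two modes can be compared. With homogeneous loading and global load sharing, the model is governed by one load curve, whose maximum is the strength [2]. A critical disorder separates brittle from quasi-brittle failure [4]. It is known for uniform [5], power law [6] and bimodal [7] thresholds.

Roy and Goswami [8] let each external increment act unequally on the fibers. For $k$ equally likely amplification factors and thresholds uniform on $[a,a+2\delta]$, with $a=1/2-\delta$, they proposed

$$\delta_c=\frac{1}{2(2k+1)},\qquad n_u^c=\frac{1}{k+1}\Big(1+\frac{a}{2\delta}\Big), \tag{1}$$

where $n_u^c$ is the unbroken fraction just before global failure. Their calculation treats all $k$ classes as damaged and as becoming critical together. From simulations they concluded that the behavior is universal in the threshold distribution. They also reported that $\delta_c\sim\xi^{-2/3}$ when the factors are spread continuously over a large enough width $\xi$.

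Unequal stresses have been treated in other bundles. Random slack [9], random stiffness [10] and unbreakable fibers [11,12] all lead to a load curve in one variable. Zhang and Yağan [13] solved the cascade that starts from prescribed unequal loads, and Biswas and Sen [14] studied a load placed on part of the bundle. The model of ref. [8] has an additional difficulty. Its stress profile is built up by alternating increments and avalanches, so it depends on the history. We know of no earlier solution of it.

In this paper we give that solution. Sec. 2 describes the model. In Sec. 3 we extend Daniels' limit for the strength to heterogeneous loading and derive the condition for brittleness. Sec. 4 shows that the first formula in Eq. (1) is right and the second is not, and that $\delta_c=0$ in the continuous limit. Sec. 5 gives a class of thresholds for which the transition is universal, and an example for which it changes order. Sec. 6 contains a short discussion. All results are analytical.

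## 2 Description of the Model

The bundle has $L$ fibers. Their thresholds $x_i$ are independent, with distribution function $P$ and a bounded density $p$. The ends of the support are $0\le a<b<\infty$, and the right limit $p(a)$ is assumed to exist. We write $\bar P=1-P$ and $g(z)=z\bar P(z)$.

Fiber $i$ has an amplification factor $1+h_i$. The $h_i$ are identically distributed, and independent of each other and of the thresholds. They lie in $[0,\xi]$, where $\xi$ is the top of their support. Averages over $h$ are written $\langle\cdot\rangle$, and

$$m=\langle h\rangle,\qquad v=\langle h^2\rangle-m^2,\qquad w=\Pr(h=\xi).$$

We assume $m<1$, so that all fibers of a large bundle start in tension. The evolution is that of ref. [8].

1. An external increment $\Delta\sigma$ raises the stress of intact fiber $i$ by $(1+h_i-\bar h)\Delta\sigma$, where $\bar h$ is the mean of $h$ over the intact fibers. Loading continues until some fiber reaches its threshold.
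2. That fiber breaks, and its stress is shared equally by the intact fibers.
3. Overloaded fibers break in the same way at fixed force. When this avalanche stops, loading resumes.

By *$k$ levels* we mean that $h$ is uniform on $\{0,\xi/(k-1),\dots,\xi\}$, with $k\ge2$ and $0<\xi<2$. Ref. [8] uses $\xi=1$.

The strength is the force at global failure divided by $L$. We call the bundle *brittle* if $n_u^c\to1$ in probability as $L\to\infty$. We call it *quasi-brittle* if $n_u^c$ stays below a constant smaller than 1 with probability tending to one. The probability that the first avalanche breaks every fiber is $P_a$. Below, $C$ and $\kappa$ are positive constants that may change from line to line.

## 3 Analytical Approach

### 3.1 Reduction to two variables

Let $s$ be the sum of the increments applied so far. Every intact fiber then carries a stress $c+sh_i$, with a common $c$. Loading gives $dc=(1-\bar h)\,ds$, while an avalanche raises $c$ at fixed $s$.

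Suppose that $c$ has never decreased, which is verified in Sec. 3.3. In a stable state the intact fibers are then those with $x_i>c+sh_i$. Let $Ln_L$, $Lf_L$ and $Lq_L$ be the sums of $1$, $c+sh_i$ and $h_i$ over the fibers with $x_i>c+sh_i$. The expectations of $n_L,f_L,q_L$ are

$$n(s,c)=\langle\bar P(c+sh)\rangle,\quad f(s,c)=\langle g(c+sh)\rangle,\quad q(s,c)=\langle h\bar P(c+sh)\rangle .$$

Clearly $cn\le f\le bn$. Since $\bar P(c+sh)$ is nonincreasing in $h$, Chebyshev's correlation inequality gives $q\le mn$.

Let $LF_L$ be the applied force. During loading,

$$dF_L=n_L\,ds,\qquad f_L=F_L. \tag{2}$$

In an avalanche, removing an overloaded fiber moves the common stress from some $c'$ to the value $c''$ at which the remaining fibers carry the force. For $c'\le c<c''$, only remaining fibers contribute to $f_L(s,c)$, and they carry less than the force. Hence

$$ds=0,\qquad f_L<F_L \tag{3}$$

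throughout an avalanche. It stops at the first $c$ with $f_L=F_L$, whatever the order of removal, and it is final if there is no such $c$. This description of a single cascade is of the kind used in refs. [2,13].

### 3.2 The limiting problem

We use $c$ as the clock, so that avalanches become intervals on which $s$ is constant. Put $\ell=2/(1-m)$. A *path* is a nondecreasing function $s(c)$ with $s(0)=0$ and Lipschitz constant at most $\ell$. For a path, define

$$F(c)=\int_0^c n(s(u),u)\,ds(u),\qquad Z(c)=F(c)-f(s(c),c).$$

We call the path an *$\epsilon$-solution* if

$$Z\ge-\epsilon\ \text{ everywhere},\qquad Z\le\epsilon\ \text{ on the support of }ds, \tag{4}$$

and a *solution* if this holds with $\epsilon=0$. This is a reflection problem of Skorokhod's type [15].

We first show that loading never takes place in a nearly empty bundle. Fix $\gamma>0$ with $\bar P((1+\ell\xi)\gamma)\ge1/2$, and let $\epsilon\le\gamma/8$. Suppose that $Z\ge-\epsilon$ on $[0,c]$ and $Z(c)\le\epsilon$. If $c\le\gamma$, then $n\ge1/2$. Otherwise

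$$b\,n(s(c),c)\ge F(c)-\epsilon\ge F(\gamma)-\epsilon\ge f(s(\gamma),\gamma)-2\epsilon\ge\gamma/4 .$$

In both cases

$$n(s(c),c)\ge n_0:=\gamma/(4b). \tag{5}$$

In particular, an $\epsilon$-solution is constant for $c\ge b$.

Next we isolate the dependence on the history. Let $H(s,c)=\int_0^s n(s',c)\,ds'-f(s,c)$. Fubini's theorem gives

$$Z(c)=H(s(c),c)+\int_0^c du\int_0^{s(u)}\langle p(u+s'h)\rangle\,ds'. \tag{6}$$

Since $g'\le\bar P$, we have almost everywhere

$$\partial_sH\ge n-q\ge(1-m)n. \tag{7}$$

Take two $\epsilon$-solutions with $s(c)>\tilde s(c)$, and let $c'$ be the last point of the support of $ds$ in $[0,c]$. Then $s(c')=s(c)$, $\tilde s(c')\le\tilde s(c)$ and $Z(c')-\tilde Z(c')\le2\epsilon$. By Eq. (5), $n(s',c')\ge n_0$ for all $s'\le s(c')$. Eqs. (6) and (7) therefore give

$$(1-m)n_0\,|s(c)-\tilde s(c)|\le2\epsilon+\|p\|_\infty\int_0^c|s-\tilde s|\,du .$$

By symmetry this holds for every $c$. Gronwall's inequality on $[0,b]$ then yields

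$$\sup_c|s-\tilde s|\le C\epsilon . \tag{8}$$

By Eq. (6), the same bound holds for $Z$ and for $F$. The argument also applies on any initial interval of $c$. It makes no assumption about the number or size of the avalanches.

### 3.3 The thermodynamic limit

As functions of $(x,h)$, the summands of $n_L,f_L,q_L$ are uniformly bounded. Their subgraphs are built from a fixed number of half-spaces, so they form Vapnik–Chervonenkis classes. For such classes the uniform deviation of the empirical mean has a Gaussian tail (ref. [16], Theorems 2.6.7 and 2.14.9). Thus, with probability at least $1-Ce^{-\kappa L\epsilon^2}$,

$$|n_L-n|,\ |f_L-f|,\ |q_L-q|\le\epsilon\quad\text{for all }s,c\ge0. \tag{9}$$

These constants depend only on upper bounds for $b$ and $\xi$.

Assume Eq. (9) with $\epsilon$ small, and argue by induction over the loading steps. Suppose the history up to the start of a step is a path. Then $|F_L-F|\le\ell b\epsilon$. By Eqs. (2) and (3), $Z\ge-C\epsilon$ so far and $Z\le C\epsilon$ at present. Eq. (5) applies and gives $\bar h=q_L/n_L\le m+C\epsilon$.

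Hence $c$ increases during the step, with $ds/dc\le1/(1-m-C\epsilon)\le\ell$. This closes the induction. The history $s_L(c)$, held constant through the final avalanche, is therefore a $C\epsilon$-solution.

In particular, $\epsilon$-solutions exist for every $\epsilon>0$. By Eq. (8) they converge uniformly to a path as $\epsilon\to0$, and $Z$ converges by Eq. (6). Each point in the support of the limiting $ds$ is a limit of points in the approximating supports. So the limit is a solution, and it is unique by Eq. (8). It satisfies $ds/dc\le1/(1-m)$.

Let $c_*$ be the last point of the support of $ds$, and put

$$s_*=s(c_*),\quad n_*=n(s_*,c_*),\quad \sigma_c=f(s_*,c_*),\quad E=\{c\ge c_*:f(s_*,c)=\sigma_c\}.$$

Call $c$ *terminal* for an $\epsilon$-solution if the path is constant after $c$ and $Z(c)\le\epsilon$. The start of the final avalanche is such a point. As $\epsilon\to0$, any limit of terminal points has $s(c)=s_*$ and $Z(c)=0$, so it lies in $E$. We have proved the following.

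**Result 1.** *The problem (4) with $\epsilon=0$ has exactly one solution. For small $\epsilon>0$, with probability at least $1-Ce^{-\kappa L\epsilon^2}$, the functions $s_L$ and $F_L$ are uniformly within $\epsilon$ of $s$ and $F$, and the strength is within $\epsilon$ of $\sigma_c$. The probability that $n_u^c$ is farther than a fixed distance from $\{n(s_*,c):c\in E\}$ is exponentially small in $L$. In particular, $n_u^c\to n_*$ if $E=\{c_*\}$.*

For $h\equiv0$ this reduces to Daniels' value $\sigma_c=\max g$.

The solution is also stable under changes of $P$. Suppose $P'\to P$ uniformly, with supports in a fixed bounded interval. Then the solution for $P'$ is an $\epsilon$-solution for $P$, with $\epsilon\to0$. Its set $E'$ can therefore accumulate only on $E$.

### 3.4 Condition for brittle failure

Let $a>0$. The solution begins as $s=c/(1-m)$, and damage sets in at

$$s_0=\frac{a}{1+\xi-m},\qquad c_0=(1-m)s_0,\qquad F=s_0 .$$

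Define

$$\Phi(u)=f(s_0,c_0+u)-s_0=\big\langle g\big(a+u-s_0(\xi-h)\big)\big\rangle-s_0 . \tag{10}$$

If $\Phi<0$ on $(0,\infty)$, the path that stays at $s_0$ solves Eq. (4), and $E=\{c_0\}$. If $\Phi$ is positive somewhere, that path is not a solution. Then $s_*>s_0$ and $c_*+\xi s_*>a$, so that $n_*<1$.

**Result 2.** *If $\Phi(u)<0$ for all $u>0$, the bundle is brittle and $\sigma_c=s_0$. If $\Phi(u)>0$ for some $u>0$, it is quasi-brittle and $P_a\le Ce^{-\kappa L}$.*

Dominated convergence in Eq. (10) gives

$$\Phi'(0+)=1-\lambda,\qquad \lambda=w\,a\,p(a). \tag{11}$$

Thus $\lambda\ge1$ is necessary for brittleness. We shall see that it is not sufficient.

## 4 Exact Results

In this section, uniform thresholds have $a=1/2-\delta$ and $b=1/2+\delta$.

### 4.1 Failure abruptness

Consider $k$ levels and $a>0$. Let $g$ be unimodal, that is, nondecreasing and then nonincreasing. At the onset of damage the stresses are $a(1-jd)$, for $j=0,\dots,k-1$, where

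$$d=\frac{2\xi}{(2+\xi)(k-1)}<\frac1{k-1}.$$

For $0\le u\le ad$ only the top level is damaged, so

$$\Phi(u)=u-\frac{a+u}{k}\,P(a+u). \tag{12}$$

Over this range the other levels act like the unbreakable fibers of refs. [11,12]. Beyond it we use the fact that the sum over levels telescopes:

$$k[\Phi(u+ad)-\Phi(u)]=g(a+ad+u)-g\big(a-(k-1)ad+u\big). \tag{13}$$

Suppose $\Phi\le0$ on $[0,ad]$. This says that $g(a+u)\le a-(k-1)u$ there, so by unimodality $g$ is nonincreasing on $[a,\infty)$.

For $0<u\le(k-1)ad$, the first term on the right of Eq. (13) is at most $a-(k-1)ad$, and the second equals $a-(k-1)ad+u$. The difference is strictly negative. For larger $u$ both arguments exceed $a$, and the difference is nonpositive. Hence $\Phi<0$ on $(ad,\infty)$, and Eq. (12) alone decides the mode of failure.

**Result 3.** *With $k$ levels and unimodal $g$, the bundle is brittle if*

$$P(z)>k\Big(1-\frac az\Big)\quad\text{for all } a<z\le a(1+d). \tag{14}$$

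*It is quasi-brittle if the opposite strict inequality holds at some such $z$.*

For uniform thresholds, Eq. (14) holds when $2k\delta\le a$, while $\lambda<1$ otherwise. This proves $\delta_c=1/[2(2k+1)]$, for every spread $0<\xi<2$.

The number of levels is not the controlling parameter in general. Keep uniform thresholds, and let $h=\xi$ with probability $w$ and $h=0$ otherwise. By Eq. (11), brittleness requires $2\delta\le wa$. In that case $\Phi$ is strictly concave and negative on $(0,2\delta]$. Since $\max g=a$, we also have $\Phi\le(1-w)a-s_0$ for $u\ge2\delta$. On the other hand, $\Phi(\xi s_0)\ge(1-w)a-s_0$ for every $\delta$. The sign of this number gives

$$\delta_c=\frac{w}{2(2+w)}\ \text{ if }(1-w)^2\xi<w,\qquad \delta_c=0\ \text{ if }(1-w)^2\xi>w .$$

For $\xi=1$, the whole brittle phase disappears as $w$ falls below $(3-\sqrt5)/2$. A similar arrest of the first collapse occurs in mixtures of two stiffnesses [10].

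### 4.2 Unbroken fraction above the transition

Take uniform thresholds with $\delta>\delta_c$, and $k$ levels with $\xi\le1$. On $[0,b]$ the function $g$ is concave, strictly so above $a$, and

$$g'(z)=2\bar P(z)-1-\frac a{2\delta}\mathbf 1_{z>a}.$$

As long as $c<c_b:=b-\xi s$, the one-sided derivatives of $f$ are therefore

$$\partial_c^\pm f=2n-1-\frac{a}{2\delta}W_\pm . \tag{15}$$

Here $W_-$ and $W_+$ are the fractions of levels with stress $>a$ and $\ge a$, respectively.

At $(s_0,c_0)$ we have $\partial_c^+f>0$. From there we follow $ds/dc=\partial_cf/\partial_sH$, which keeps $Z=0$. Its right side is piecewise smooth, since each level crosses $a$ only once, and is at most $1/(1-m)$. We stop at the first point $(\hat s,\hat c)$ where $\partial_c^+f\le0$ or $c=c_b$. We claim that $\hat c<c_b$ and that $f(\hat s,c)<f(\hat s,\hat c)$ for all $c>\hat c$.

For $k\ge3$, the level spacing $D=\xi\hat s/(k-1)$ satisfies $D\le\hat s/2\le\hat c$. For $c\ge c_b$, telescoping gives

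$$k[f(\hat s,c)-f(\hat s,c-D)]=-g(c-D)\le0 .$$

At $c=c_b$, concavity, which is strict near $c_b$, forces $\partial_c^-f<0$. Hence $\hat c<c_b$, and $\hat c$ is the unique maximizer of $f(\hat s,\cdot)$ on $[0,c_b]$. For $c>c_b$ the displayed inequality is strict unless $f(\hat s,c)=0$. Iterating it proves the claim.

For $k=2$, we have $2\partial_c^-f=g'(b-)+g'(c_b-)<0$ at $c_b$. So again $\hat c<c_b$ is the unique maximizer on $[0,c_b]$. For $c\ge c_b$ we have $f\le\frac12\max g$. Since $\partial_c^+f\le0$ at $\hat c$, the top stress has already reached the maximum of $g$. At that moment $F>\frac12\max g$, and the claim follows because $F$ never decreases.

The path held constant after $\hat c$ is thus the solution, and $E=\{\hat c\}$. Using $\partial_c^+f\le0\le\partial_c^-f$ in Eq. (15), we obtain

$$\frac12\Big(1+\frac{aW_-}{2\delta}\Big)\le n_*\le\frac12\Big(1+\frac{aW_+}{2\delta}\Big). \tag{16}$$

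The bounds coincide unless a level is exactly at $a$ when the bundle fails.

With only the top level damaged, Eq. (15) vanishes at the top stress $a/2+k\delta$. The second level is still below $a$ at that point if $k\delta-a/2<ad$. Therefore

$$n_u^c\to\frac12+\frac{a}{4k\delta}\qquad\text{for }1<\frac{2k\delta}{a}<1+2d . \tag{17}$$

Eqs. (16) and (17) replace the second formula in Eq. (1). For example, at $\delta=1/2$ the unbroken fraction is $1/2$ for every $k$, whereas Eq. (1) gives $1/(k+1)$.

### 4.3 Critical stress

Let the thresholds be uniform on $[0,1]$, and let $h$ have any distribution with $\xi\le1$ and $v>0$. Put $y=c+ms$. While all stresses are below 1, we have $n=1-y$ and $f=y(1-y)-vs^2$. The condition $df=n\,ds$ becomes

$$\frac{ds}{dy}=\frac{1-2y}{1-y+2vs},\qquad s(0)=0 . \tag{18}$$

On $0<y\le1/2$ the slope lies in $[0,1)$. So Eq. (18) defines a path, with $s<1/2$ and all stresses below 1.

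Beyond $y=1/2$, at fixed $s$, the function $f$ decreases strictly until the top stress reaches 1. After that every stress exceeds $1/2$, and $f$ cannot rise again. Thus failure occurs at $y=1/2$.

To integrate Eq. (18), put $Y=1-2y$ and $U=1+4vs$. The curve is the orbit of

$$\dot Y=-Y-U,\qquad \dot U=4vY,\qquad Y(0)=U(0)=1 .$$

With $\omega=\sqrt{16v-1}$, we find $Y=e^{-t/2}[\cos(\omega t/2)-(3/\omega)\sin(\omega t/2)]$. It first vanishes when $\tan(\omega t/2)=\omega/3$, and there $U=-\dot Y=\sqrt{2+4v}\,e^{-t/2}$. Since $\sigma_c=1/4-vs_*^2$, we obtain

$$\sigma_c=\frac14-\frac1{16v}\left[\sqrt{2+4v}\,\exp\!\Big(-\frac{\arctan(\omega/3)}{\omega}\Big)-1\right]^2 . \tag{19}$$

For $v<1/16$, $\omega$ is imaginary and the expression remains real. At $v=1/16$ it is read as a limit.

The strength depends on the loading only through the variance $v$. Moreover, $r=\sqrt v\,s$ obeys

$$\frac{dr}{dy}=\frac{1-2y}{(1-y)/\sqrt v+2r},$$

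whose right side increases with $v$. Hence $\sigma_c$ strictly decreases with $v$.

For $k$ levels with $\xi=1$, we have $v=(k+1)/[12(k-1)]$. The strength therefore rises monotonically from $0.2304$ at $k=2$ to $0.2427$ as $k\to\infty$. The even-odd oscillation left unexplained in ref. [8] is absent from the thermodynamic limit of the mean field model.

### 4.4 Probability of abrupt failure

Return to general distributions with $a>0$, and assume $\Phi<0$ on $(0,\infty)$, so that $\lambda\ge1$. We use the Poisson description of small bursts [17].

Let $(s_1,c_1)$ be the state at the first rupture, and put $X_i=x_i+s_1(\xi-h_i)$. During the first avalanche, fiber $i$ is overloaded exactly when the top stress $c+\xi s_1$ is at least $X_i$. The avalanche starts at the top stress $z_1=\min X_i$, and $s_1=z_1/(1+\xi-\bar h)$. Since $w>0$, we have $z_1\to a$ and $s_1\to s_0$ in probability.

Let $t_1<t_2<\cdots$ be the ordered values of $L(X_i-a)/a$. For each fixed $s>0$,

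$$L\Pr\big(x+s(\xi-h)\le a+at/L\big)\to\lambda t . \tag{20}$$

The number of points below $t$ is monotone in $s$. Bracketing $s_1$ between $s_0\pm\eta$ shows that the $t_j$ converge to a Poisson process of rate $\lambda$. The avalanche now has three stages.

1. For fixed $J$, each of the first $J$ ruptures raises $c$ by $(a+o(1))/L$. The probability of passing this stage tends to the Poisson probability that $t_{j+1}\le t_1+j$ for all $j\le J$.
2. Every rupture raises $c$ by at least $a/L$. Stopping after $j$ ruptures therefore requires at most $j$ points in $[0,j]$. Let $\lambda>1$, $\eta$ be small and $J<j\le\eta L$. On the event $s_1\le s_0+\eta$, this count is at least a binomial variable with mean $\ge\lambda'j$, for some $\lambda'>1$. Chernoff's bound gives a total stopping probability of at most $\sum_{j>J}e^{-\kappa j}+o(1)$.
3. Stopping later requires $f_L(s_1,c_1+u)=s_1$ for some $u\ge\eta a$. By Eq. (9), $f_L(s_1,c_1+u)-s_1\to\Phi(u)$ uniformly, and $\sup_{u\ge\eta a}\Phi<0$. So this probability tends to zero.

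Letting $L\to\infty$ and then $J\to\infty$, we get

$$P_a\to\Pr(t_{j+1}\le t_1+j\text{ for all }j)=\Pi(\lambda). \tag{21}$$

Here $\Pi(\lambda)$ is the survival probability of a branching process with Poisson offspring of mean $\lambda$, that is, the largest root of $\Pi=1-e^{-\lambda\Pi}$. For $\lambda=1$, the first stage alone gives $P_a\to0=\Pi(1)$.

### 4.5 The continuous limit

If $h$ has no atom at $\xi$, then $\lambda=0$ and $\Phi'(0+)=1$. If $a=0$, the bound $n_*<1$ already follows from $c_*>0$. Hence:

**Result 4.** *With continuously distributed amplification factors, however narrow their spread, the bundle is quasi-brittle for every threshold distribution allowed in Sec. 2. In particular, $\delta_c=0$.*

We can also find the amount of damage. Let $h$ be uniform on $[0,\xi]$ with $0<\xi<2$, and take uniform thresholds with $0<\delta\le1/6$. Then

$$f=\frac1{\xi s}\int_c^{c+\xi s}g(z)\,dz,\qquad \partial_cf=\frac{g(c+\xi s)-g(c)}{\xi s}.$$

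At $(s_*,c_*)$ we have $\partial_cf\le0$, because $Z\ge0$ afterwards. If it were negative, $dZ=\partial_sH\,ds-\partial_cf\,dc$ would be positive near $c_*$, and $Z$ would be negative just before $c_*$. Hence $g(z_*)=g(c_*)$, where $z_*=c_*+\xi s_*$.

Now $g$ increases strictly on $[0,a]$ and decreases strictly on $[a,b]$. It follows that $c_*<a<z_*<b$, and that $\partial_cf<0$ for $c_*<c<b$. So $E=\{c_*\}$. The equation $g(z_*)=c_*$ reads $P(z_*)=\xi s_*/z_*$, and therefore

$$1-n_*=\frac{\delta P(z_*)^2}{\xi s_*}=\frac{\delta\xi s_*}{z_*^2}.$$

Since $s_0\le s_*\le z_*/(1+\xi/2)$, we obtain

$$\frac{2\xi}{2+\xi}\,\frac{a\delta}{b^2}\le1-n_*\le\frac{2\xi}{2+\xi}\,\frac{\delta}{a},\qquad\text{so}\qquad 1-n_*=\frac{4\xi\delta}{2+\xi}\,[1+O(\delta)]. \tag{22}$$

Suppose a transition is read off where $1-n_u^c$ reaches a small fixed resolution. By Eq. (22) it will appear at $\delta\propto(2+\xi)/\xi$, a curve whose logarithmic slope is $-2/3$ at $\xi=1$. This may be the origin of the exponent in ref. [8], although we have not tested it against their data.

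Finally, let the disorder shrink with the size, $\delta=\theta/L$. We still have $z_1\to1/2$, because $\max h_i\to\xi$. The limit in Eq. (20) becomes

$$\frac{1}{2\xi s}\int_0^t\min\Big(1,\frac{t'}{4\theta}\Big)\,dt',$$

which is continuous in $s$. So the $t_j$ converge to a Poisson process with intensity $\lambda_\xi\min(1,t/4\theta)$, where $\lambda_\xi=(2+\xi)/(2\xi)>1$.

The first two stages of Sec. 4.4 apply as before for large $J$. In the third, $\Phi$ is replaced by its limit $[1/4-(c_0+u)^2]_+/(2\xi s_0)-s_0$, which is negative for $u>0$. Thus

$$P_a\to\Psi(\theta)=\Pr(t_{j+1}\le t_1+j\text{ for all }j),\qquad\theta=\delta L . \tag{23}$$

Conditioning on $t_1>4\theta$ shows that $\Psi>0$ and that $\Psi(0+)=\Pi(\lambda_\xi)$. For large $\theta$, the intensity near $t_1$ is of order $\theta^{-1/2}$, so $\Psi\to0$. Abrupt failure therefore disappears on the scale $\delta\sim1/L$.

## 5 Universality

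Take $k$ levels and $a>0$. Suppose first that

$$z^2p(z)>a^2p(a)\qquad\text{for }a<z<b. \tag{24}$$

If $ap(a)\ge k$, then $p(z)>ka/z^2$. Integration gives Eq. (14) for $z\le b$, and for $z>b$ it follows from $kd/(1+d)<1$. Also $g'=\bar P-zp<1-k$ on $(a,b)$, so $g$ is unimodal. Together with Eq. (11), this shows that *under Eq. (24) the bundle is brittle if and only if $ap(a)\ge k$.*

At equality $E=\{c_0\}$, so the stability property of Sec. 3.3 shows that the transition is continuous. The class includes the uniform and the symmetrically truncated Gaussian distributions. It also includes $p\propto1/z$ on $[10^{-\beta},10^\beta]$, for which

$$\beta_c=\frac1{2k\ln10}.$$

This extends the value for $k=1$ in ref. [6], and fixes a quantity that ref. [8] studied only numerically.

Outside this class the transition can be different. Consider the linear density

$$p(z)=\frac{2(b-z)}{(b-a)^2},$$

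with $a$ fixed and the disorder measured by $\rho=(b-a)/a$. Here $g$ is unimodal and $\lambda=2/(k\rho)$. Under homogeneous loading $n_*=\bar P(\max(a,b/3))$, which has a continuous transition at $\rho=2$.

For $k$ levels, put $z=a(1+t)$, so that $\bar P=(1-t/\rho)_+^2$. After taking square roots, Eq. (14) becomes

$$k\rho<\psi(t):=1+t+\sqrt{(1+t)\,[1-(k-1)t]},\qquad0<t\le d .$$

The function $\psi$ is strictly concave, with $\psi(0)=2$. Hence $k\rho_c=\min\{2,\psi(d)\}$.

For the spread $\xi=1$ of ref. [8], we have $d=2/[3(k-1)]$ and $\psi(d)=1+d+\sqrt{(1+d)/3}$. This is below 2 exactly when $k\ge4$. From now on let $\xi=1$ and $k\ge4$.

At $\rho=\rho_c$, Sec. 4.1 shows that $\Phi\le0$, with zeros only at $0$ and $ad$. So $s_*=s_0$ and $E=\{c_0,c_0+ad\}$.

For $\rho$ slightly above $\rho_c$, the function $\Phi$ is negative on an interval $(0,u_\rho)$ and positive at $ad$, with $u_\rho\to ad$ as $\rho\downarrow\rho_c$. The solution is constant on $[c_0,c_0+u_\rho]$ and increases later, so $c_*\ge c_0+u_\rho$. By stability, the whole set $E$ then converges to the point $c_0+ad$. The limiting unbroken fraction is $1-P(a+ad)/k=1/(1+d)$.

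The finite size behavior changes as well. For $\rho$ slightly above $\rho_c$, Eq. (12) gives $M:=\Phi(ad)\ge\kappa(\rho-\rho_c)$. We also have

$$\Pr(z_1>a+\epsilon)\le[1-P(a+\epsilon)/k]^L .$$

So, outside an event of probability $Ce^{-\kappa L\epsilon^2}$, Eq. (9) holds and $(s_1,c_1)=(s_0,c_0)+O(\epsilon)$. Then $f_L(s_1,c_1+ad)-s_1\ge M-C\epsilon$. This is positive for $\epsilon=M/(2C)$, and by Eq. (3) the first avalanche must stop.

**Result 5.** *For the linear density with $\xi=1$ and $k\ge4$, the transition lies at*

$$\rho_c=\frac1k\left[\frac{3k-1}{3(k-1)}+\frac13\sqrt{\frac{3k-1}{k-1}}\,\right]<\frac2k .$$

*It is discontinuous. The limit of $n_u^c$ jumps from $1$ to $1-2/(3k-1)$, and the limit of $P_a$ jumps from $\Pi(2/(k\rho_c))>0$ to zero. In a right neighborhood of $\rho_c$,*

$$P_a\le C\exp[-\kappa L(\rho-\rho_c)^2].$$

For $k=4$, the critical point is $\rho_c=(11+\sqrt{33})/36$, and the damage before failure jumps from $0$ to $2/11$. The tail of $P_a$ above the transition has width $O(L^{-1/2})$. This is narrower than the $L^{-1/3}$ window reported for uniform thresholds [5,8].

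## 6 Discussion

Under heterogeneous loading, the load curve of the classical bundle is replaced by a reflection problem in two variables. Its unique solution describes the whole failure process, including macroscopic avalanches that are later arrested. The mode of failure is decided by the sign of the single function $\Phi$.

The critical disorder of ref. [8] marks the point where the most heavily loaded fibers first become unstable. This is the true transition for equally likely, equally spaced levels and thresholds obeying Eq. (24). Otherwise the transition can shift, become discontinuous or vanish, even when the homogeneous load curve has a single maximum.

Our treatment is limited to global load sharing and to bounded thresholds with a bounded density. When $\Phi\le0$ has a zero at some $u>0$, as it does exactly at a discontinuous transition, we determine the strength but not the limiting distribution of $n_u^c$. Burst statistics, relaxation times and local load sharing are not addressed.
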